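\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}

\title{The fixed-size spectral extremal graphs for cycles of every length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Brualdi--Hoffman--Tur\'an problem for cycles asks for the $C_\ell$-free graphs with $m$ edges and maximum spectral radius. The known sharp results require $m=\Omega(\ell^4)$. We solve the problem for all lengths $\ell$, provided that $m$ exceeds an absolute constant. Let $\ell\ge5$, $k=\lfloor(\ell-1)/2\rfloor$ and $m\ge\binom{\ell-1}2$. Then every extremal graph is $K_{\ell-1}$ with pendant edges at one vertex, an explicit split graph built on $K_k$, or, for even $\ell$, such a split graph with one more edge. For large $k$ this gives the exact size, $\frac52k^2+O(k)$, from which the bound conjectured by Zhai, Lin and Shu is valid. It also solves the corresponding problem for paths. The proof uses a defect identity at a vertex of maximum Perron coordinate, in a form that remains effective when the core of the neighborhood contains a positive proportion of all edges.
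\end{abstract}

\section{Introduction}

Graphs are finite and simple, and isolated vertices are ignored. For vertex sets $X,Y$ of a graph $G$, we write $e(X)$ for the number of edges of $G[X]$ and $e(X,Y)$ for the number of edges between $X$ and $Y$. The open and closed neighborhoods of $v$ are $N(v)$ and $N[v]$, and $d_X(v)=|N(v)\cap X|$. The symbol $\vee$ denotes the join. A \emph{linear forest} is a union of vertex-disjoint paths.

We say that a vertex set $U$ \emph{$a$-reduces} to a subset $X$ if the vertices of $U\setminus X$ can be deleted from $G[U]$ one at a time, each having degree at most $a$ when it is deleted.

The largest adjacency eigenvalue of $G$ is denoted by $\lambda(G)$. If $G$ is connected, we scale its positive Perron vector $y$ to have maximum coordinate $1$, and we call $y(X)=\sum_{v\in X}y_v$ the \emph{weight} of $X$. The eigenequations then read $\lambda(G)y_v=y(N(v))$.

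\subsection{The spectral Tur\'an problem for cycles}

Among graphs of given large order, the spectral extremal graphs for a fixed cycle were found by Nikiforov \cite{NikOdd} in the odd case and by Cioab\u a, Desai and Tait \cite{CDT} in the even case. Kuang, Liu, Sun, Wang and Zeng \cite{KLSWZ} recently showed that, for long even cycles, an order linear in the length is enough. The classical theorems of Erd\H os and Gallai \cite{EG}, Woodall \cite{Woodall} and Kopylov \cite{Kopylov} also allow the forbidden cycles to be as long as the host graph permits. Our aim is a result with this uniformity for graphs of given size.

\subsection{The Brualdi--Hoffman--Tur\'an problem}

Given a graph $F$ and an integer $m$, this problem asks for the $F$-free graphs with $m$ edges whose spectral radius is largest. We call these graphs \emph{extremal}. When nothing is forbidden, the maximizer is a clique together with at most one further vertex, as conjectured by Brualdi and Hoffman \cite{BH} and proved by Rowlinson \cite{Rowlinson}. If $m\le\binom{\ell-1}2$, that graph has fewer than $\ell$ vertices, so it is also extremal for $C_\ell$.

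The maximum is $\sqrt m$ for $C_3$ by Nosal \cite{Nosal}, and for $C_4$ with $m\ge10$ by Nikiforov \cite{NikC4}. For longer cycles we always write
\[
\ell\in\{2k+1,2k+2\},\qquad k\ge2.
\]
Zhai, Lin and Shu \cite{ZLS} conjectured that every $C_\ell$-free graph of sufficiently large size $m$ satisfies
\begin{equation}\label{eq:ZLS}
\lambda(G)\le g_k(m):=\frac{k-1+\sqrt{4m-k^2+1}}2,
\end{equation}
with equality only for the graphs $K_k\vee tK_1$; see also the problem collection \cite{LiuNing}. They proved this for $C_5$ with $m\ge8$ and for $C_6$ with $m\ge22$. Li, Zhai and Shu \cite{LZS} proved it for $k\ge3$ and $m\ge4(k^2+3k+1)^2$.

The bound \eqref{eq:ZLS} is attained in only one residue class modulo $k$. Write $m-\binom k2=kt+r$ with $0\le r<k$, and let $S_{k,m}$ be $K_k\vee tK_1$ with an extra vertex joined to $r$ vertices of $K_k$. Li, Liu and Zhang \cite{LLZ} proved that $S_{k,m}$ is the unique extremal graph for $C_\ell$ when $\ell\ge5$ is fixed and $m$ is sufficiently large in terms of $\ell$.

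More recent work also keeps the forbidden graph fixed. Das and Yamini \cite{DY} treated disjoint triangles, and Gao, Li and Yu \cite{GLY} the remaining residue classes of that problem. Fang, Zhai and Zhang \cite{FZZ} treated odd wheels.

Thus forbidding $C_\ell$ is a real constraint for all $\ell$ up to about $\sqrt{2m}$, whereas the sharp results above reach only $\ell=O(m^{1/4})$. To our knowledge, the problem has remained open between these scales.

\subsection{Main result}

Two more graphs are needed. Let $S^+_{k,m}$ be obtained from $S_{k,m-1}$ by joining two vertices of its part $tK_1$. Let $L_{\ell,m}$ be $K_{\ell-1}$ with $m-\binom{\ell-1}2$ pendant edges attached at one vertex. Cycles in $S_{k,m}$, $S^+_{k,m}$ and $L_{\ell,m}$ have length at most $2k$, $2k+1$ and $\ell-1$, respectively.

\begin{theorem}\label{thm:main}
There is an absolute constant $M_0$ with the following property. Let $\ell\ge5$ and $m\ge\max\{M_0,\binom{\ell-1}2\}$, and let $G$ have maximum spectral radius among the $C_\ell$-free graphs with $m$ edges. Then
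\[
G\in\{L_{\ell,m},\,S_{k,m}\}\quad\text{if }\ell=2k+1,\qquad
G\in\{L_{\ell,m},\,S_{k,m},\,S^+_{k,m}\}\quad\text{if }\ell=2k+2.
\]
\end{theorem}

Lemma~\ref{lem:target} gives explicit equations for the three spectral radii. Since $M_0$ does not depend on $\ell$, Theorem~\ref{thm:main} and the earlier results leave only finitely many pairs $(\ell,m)$ undecided. We have not computed $M_0$.

The theorem determines the range of validity of the results of \cite{LZS} and \cite{LLZ} for cycles. Put
\[
m_{2k+1}=\Big\lceil\frac k8\Big(27k-10-\sqrt{49k^2-20k+4}\Big)\Big\rceil,
\qquad m_{2k+2}=\frac{(k+1)(5k+4)}2 .
\]
Both numbers are $\frac52k^2+O(k)$.

\begin{corollary}\label{cor:threshold}
Let $k$ be sufficiently large.
\begin{enumerate}
\item Every $C_\ell$-free graph with $m\ge m_\ell$ edges satisfies \eqref{eq:ZLS}, with equality exactly for the graphs $K_k\vee tK_1$. The bound fails for $m=m_\ell-1$.
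\item The largest $m$ for which $S_{k,m}$ is not the unique extremal graph is $\frac52k^2+O(k)$ if $\ell$ is odd, and $4k^4+O(k^3)$ if $\ell$ is even.
\end{enumerate}
\end{corollary}

We also obtain a fixed-size spectral version of the Erd\H os--Gallai path theorem.

\begin{corollary}\label{cor:path}
Let $\ell\ge5$ and $m\ge\max\{M_0,\binom\ell2\}$. Among the graphs with $m$ edges and no path on $\ell+1$ vertices, the maximum spectral radius is $\max\{\ell-1,\lambda(S_{k,m})\}$ for odd $\ell$, and $\max\{\ell-1,\lambda(S_{k,m}),\lambda(S^+_{k,m})\}$ for even $\ell$.
\end{corollary}

\subsection{Why the fixed-length arguments are insufficient}

When $m=\frac52k^2+O(k)$, both $L_{\ell,m}$ and $S_{k,m}$ have spectral radius $2k+O(1)$. They differ in a positive proportion of their edges, and each contains a clique with $\Omega(m)$ edges. Neither is close to a complete bipartite graph, so the stability method of \cite{LLZ} is not available.

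The defect method of \cite{DY} bounds a sum of nonnegative errors by a quadratic function of the order of a core. For a fixed forbidden graph this bound is a constant, and the problem becomes finite. Here the bound can be about $k^2/2$, which is a fifth of all the edges. Nevertheless, the argument must be exact enough to separate $S_{k,m}$ from $S^+_{k,m}$, which differ in the position of a single edge.

\subsection{Proof strategy}

We take three ideas from Das and Yamini \cite{DY}. These are an exact defect identity at a vertex $u^*$ of maximum Perron coordinate, the control of vertices outside $N[u^*]$ through their missing Perron mass, and the elimination of independent twin classes from the eigenequations. Deleting vertices of small degree from $N(u^*)$ while tracking a Perron-weighted edge count is the core method of Li, Zhai and Shu \cite{LZS}. The proof has three steps.

First, suppose that $N(u^*)$ contains a core of minimum degree at least $k$ whose weight is well above $k$. The defect identity bounds the weight outside this core, and P\'osa's theorem limits how outside vertices attach to it. Together they force $G=L_{\ell,m}$.

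Second, if there is no such core, we apply the identity to $N[u^*]$ enlarged by one outside vertex. This set spans no cycle of length \emph{at least} $\ell$, although $G$ is only assumed to avoid length exactly $\ell$. Kopylov's theorem then shows that $V(G)$ $k$-reduces to at most $\ell-k$ vertices.

Third, we move edges towards the $k$ heaviest vertices and merge the incomplete twin classes. This leaves $S_{k,m}$ or $S^+_{k,m}$.

Section~2 contains the tools, Section~3 the three steps, and Section~4 the proofs of the theorem and its corollaries.

\section{Preliminaries}

We start with two standard ways of comparing spectral radii. The second is the edge shift of Wu, Xiao and Hong \cite{WXH}.

\begin{lemma}[Comparison]\label{lem:compare}
Let $G$ be connected, with Perron vector $y$ and $\lambda=\lambda(G)$. For a graph $F$ and a nonzero vector $x$ on $V(F)$, put
\[
Q_F(x)=2\sum_{uv\in E(F)}x_ux_v-\lambda\sum_vx_v^2 .
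\]
\begin{enumerate}
\item If $\lambda(F)\le\lambda$, then $Q_F(x)\le0$. Equality implies that $x$ is an eigenvector of $F$ for $\lambda$.
\item If $u,v,v'$ are distinct, $uv\in E(G)$, $uv'\notin E(G)$ and $y_{v'}\ge y_v$, then $\lambda(G-uv+uv')>\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the Rayleigh principle. In (ii), the new graph $F$ has $Q_F(y)\ge0$, but $y$ violates its eigenequation at $v$.
\end{proof}

We use the following classical results. The form of Kopylov's theorem that we need is recorded by F\"uredi, Kostochka and Luo \cite{FKL}.

\begin{proposition}[Paths and cycles]\label{prop:cycles}
Let $F$ be a graph on $n$ vertices with minimum degree $\delta$.
\begin{enumerate}
\item \textup{(Dirac \cite{Dirac}.)} If $F$ is connected, it contains a path on $\min\{n,2\delta+1\}$ vertices.
\item \textup{(Dirac \cite{Dirac}, P\'osa \cite{Posa}.)} If $n\ge3$, $s\ge0$ and $\delta\ge(n+s)/2$, then every linear forest in $F$ with $s$ edges lies on a Hamilton cycle.
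\item \textup{(Woodall \cite{Woodall}.)} If $\ell\le n\le2\ell-3$ and $e(F)>\binom{\ell-1}2+\binom{n-\ell+2}2$, then $F$ contains $C_\ell$.
\item \textup{(Kopylov \cite{Kopylov}.)} If $F$ is $2$-connected, $n\ge\ell\ge5$, and $F$ has no cycle of length at least $\ell$, then for some integer $1\le a\le k$ the set $V(F)$ $a$-reduces to a set of at most $\ell-a$ vertices.
\end{enumerate}
\end{proposition}

The conclusion of (iv) holds trivially, with $a=1$, for every graph on fewer than $\ell$ vertices.

Define the \emph{defect} of a graph $G$ with $m$ edges and spectral radius $\lambda\ge k$ by
\[
\D(G)=m-\binom k2-\lambda^2+(k-1)\lambda .
\]
For fixed $m$ it decreases as $\lambda$ increases, and it vanishes exactly when $\lambda=g_k(m)$.

\begin{lemma}[Target graphs]\label{lem:target}
\leavevmode
\begin{enumerate}
\item Let $t\ge2$, $0\le r\le k$ and $\iota\in\{0,1\}$. Form $F$ from $K_k\vee tK_1$ by adding $\iota$ edges inside $tK_1$ and a new vertex with $r$ neighbors in $K_k$. Then $\lambda(F)$ is the unique solution $\lambda\ge k$ of
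\begin{equation}\label{eq:split}
\lambda^2-(k-1)\lambda=kt+\frac{2k\iota}{\lambda-1}+h_r(\lambda),
\qquad h_r(\lambda):=\frac{r^2}{k-r(k-r)/(\lambda^2+\lambda)} .
\end{equation}
Moreover,
\begin{equation}\label{eq:splitdefect}
0\le\D(F)-\iota\Big(1-\frac{2k}{\lambda-1}\Big)\le\frac k4,
\end{equation}
with equality on the left if and only if $r\in\{0,k\}$.
\item If $\lambda=\lambda(L_{\ell,m})$ and $\theta=\lambda-\ell+3$, then
\begin{equation}\label{eq:Ldefect}
\D(L_{\ell,m})=\binom{\ell-2}2\Big(1-\frac2\theta\Big)+(k-1)\lambda-\binom k2 .
\end{equation}
In particular, $\D(L_{\ell,m})>k/4$ whenever $\lambda\ge\ell-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x$ be the restriction of the Perron vector to $K_k$, and let $\chi$ be the incidence vector of the neighborhood of the new vertex. The new vertex has coordinate $\chi^\top x/\lambda$. A vertex of $tK_1$ has coordinate $\one^\top x/(\lambda-1)$ if it lies on the added edge, and $\one^\top x/\lambda$ otherwise. Put $\Lambda=\lambda^2+\lambda$ and $\kappa=\lambda+t+2\iota/(\lambda-1)$. The eigenequations on $K_k$ become
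\[
\Lambda x=\kappa(\one^\top x)\one+(\chi^\top x)\chi .
\]
Taking inner products with $\chi$ and with $\one$ gives $\Lambda=\kappa\big(k+r^2/(\Lambda-r)\big)$. Hence $\Lambda-k\kappa=h_r(\lambda)$, which is \eqref{eq:split}. For $\lambda\ge k$ the left side of \eqref{eq:split} is increasing and the right side is nonincreasing, so the solution is unique.

The middle expression in \eqref{eq:splitdefect} equals $r-h_r(\lambda)$. It remains to note that $r^2/k\le h_r(\lambda)\le r$, where the second inequality is strict exactly when $0<r<k$.

(ii) Give the dominating vertex coordinate $1$. The other clique vertices then have coordinate $1/\theta$, and the pendant vertices have coordinate $1/\lambda$. Thus $\lambda^2=(\ell-2)\lambda/\theta+m-\binom{\ell-1}2$, which rearranges to
\begin{equation}\label{eq:Lsize}
m=\lambda^2+\binom{\ell-2}2\Big(1-\frac2\theta\Big).
\end{equation}
This proves \eqref{eq:Ldefect}. If $\lambda\ge\ell-1$, then $\theta\ge2$, and the defect is at least $2k(k-1)-\binom k2>k/4$.
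\end{proof}

The last tool restricts the way vertices attach to a dense set of order less than $\ell$.

\begin{lemma}[Insertion]\label{lem:insert}
Let $G$ be $C_\ell$-free. Let $W$ be a set of $\ell-1-j$ vertices, where $j\ge0$, such that $G[W]$ has minimum degree at least $k+1$. Then for some $t\in\{0,\dots,j\}$, all but at most $t$ vertices $z\notin W$ satisfy $d_W(z)\le j+1-t$.
\end{lemma}

\begin{proof}
Suppose not. Then the $j+1$ outside vertices with most neighbors in $W$ can be labelled $z_0,\dots,z_j$ so that $d_W(z_i)\ge i+2$. We choose successively a pair of neighbors in $W$ for each $z_i$, in such a way that the pairs are the distinct edges of a linear forest on $W$.

For $z_0$ any pair will do. A linear forest with $i\ge1$ edges has at most $i-1$ vertices of degree two, so $z_i$ has three neighbors of degree at most one in the current forest. Two of them lie in different components, and we choose these two.

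Add the $j+1$ chosen pairs to $G[W]$ as edges, where they are not already present. Since $k+1\ge\ell/2=(|W|+j+1)/2$, Proposition~\ref{prop:cycles}(ii) gives a Hamilton cycle through all of them. Replacing each pair by the path through its vertex $z_i$ produces a cycle of length $\ell$ in $G$, a contradiction.
\end{proof}

\section{The structural reduction}

In this section $\gamma=10^{-3}$, the integer $k$ exceeds a sufficiently large absolute constant, and $m\ge\binom{\ell-1}2$ is arbitrary. All constants implied by $O(\cdot)$ are absolute.

Let $G$ be extremal for $C_\ell$, and write $V=V(G)$, $\lambda=\lambda(G)$ and $\D=\D(G)$. The graph $G$ is connected. Otherwise we could increase $\lambda$ by keeping a component of largest spectral radius and replacing all other edges by pendant edges attached to it. Comparison with $L_{\ell,m}$ and with $S_{k,m}$ gives
\begin{equation}\label{eq:start}
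\lambda\ge\ell-2\ge2k-1,\qquad \D\le k/4 .
\end{equation}

Let $y$ be the Perron vector, choose $u^*$ with $y_{u^*}=1$, and put $A=N(u^*)$ and $B=V\setminus N[u^*]$. Thus $y(A)=\lambda$. For $U\subseteq V$ define
\begin{gather*}
w(U)=\sum_{uv\in E(G[U])}(y_u+y_v-1),\qquad
\xi(U)=w(U)-k\,y(U)+\binom{k+1}2,\\
\beta(U)=e(V\setminus U)+\sum_{z\notin U}d_U(z)(1-y_z).
\end{gather*}
We call $\xi(U)$ the \emph{excess} of $U$. Every term of $\beta(U)$ is nonnegative, and we abbreviate $\beta=\beta(N[u^*])$. The \emph{missing mass} of a vertex $z\in B$ is $M_z=y(A\setminus N(z))$.

\begin{lemma}[Defect identity]\label{lem:defect}
For every set $U\supseteq N[u^*]$,
\begin{equation}\label{eq:defect}
(\lambda-k)\,y(U\cap B)+\beta(U)=\D+\xi(U).
\end{equation}
In particular, $\xi(U)\ge-k/4$. Furthermore,
\begin{equation}\label{eq:missing}
\sum_{z\in B}y_zM_z\le2\beta .
\end{equation}
\end{lemma}

\begin{proof}
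Summing the eigenequations over $U$ gives
\[
\lambda y(U)=w(U)+e(U)+\sum_{z\notin U}d_U(z)y_z=w(U)+m-\beta(U).
\]
We also have $\D=m-(\lambda-k)(\lambda+1)-\binom{k+1}2$ and $y(U)=\lambda+1+y(U\cap B)$. These three equations give \eqref{eq:defect}.

Let $z\in B$. Its eigenequation yields both $M_z\le\lambda(1-y_z)+d_B(z)$ and $\lambda y_z\le d_A(z)+d_B(z)$. Hence
\[
y_zM_z\le\big(d_A(z)+d_B(z)\big)(1-y_z)+d_B(z)y_z=d_A(z)(1-y_z)+d_B(z).
\]
Summing over $B$ proves \eqref{eq:missing}.
\end{proof}

To use \eqref{eq:defect} we need upper bounds on the excess. For $D\subseteq V\setminus\{u^*\}$ define the \emph{cost}
\[
c(D)=k\,y(D)-w(D\cup\{u^*\})=\binom k2-\xi(D\cup\{u^*\}).
\]
If $U$ contains $u^*$, is disjoint from $D$, and no edge joins $D$ to $U\setminus\{u^*\}$, then
\begin{equation}\label{eq:additive}
\xi(U\cup D)=\xi(U)-c(D).
\end{equation}

\begin{lemma}[Excess estimates]\label{lem:excess}
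Let $U\subseteq V$ and $D\subseteq V\setminus\{u^*\}$.
\begin{enumerate}
\item $w(U)\le\frac12y(U)^2$ and $c(D)\ge y(D)\big(k-1-\frac12y(D)\big)$.
\item $\xi(U)\le\frac12\big(y(U)-k-\frac12\big)^2$.
\item $\xi(U)\le\xi(U\setminus\{v\})+(d_U(v)-k)y_v$ for every $v\in U$.
\item Suppose that $y(U)\ge k$ and that $U$ $a$-reduces to $X$, where $a\le k$. Then there is $X'\subseteq U$ with
\[
\xi(U)\le\xi(X')-(k-a)\,y(U\setminus X')
\]
such that either $k\le y(X')<k+1$, or $X'=X$ and $y(X)\ge k+1$. In the first alternative, $\xi(X')\le1/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $y_u+y_v-1\le y_uy_v$.

For (ii), consider the sum of $\max\{x_u+x_v-1,0\}$ over all pairs in $U$. It is a convex function on the polytope $\{x\in[0,1]^U:\sum_vx_v=y(U)\}$, and its value at $y$ is at least $w(U)$. Write $y(U)=i+\theta$ with $i$ an integer and $0\le\theta<1$. A vertex of the polytope has at most one fractional coordinate, so the value there is $\binom i2+i\theta$. Therefore
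\[
w(U)\le\binom i2+i\theta=\tfrac12\big(y(U)-\tfrac12\big)^2-\tfrac12\big(\theta-\tfrac12\big)^2,
\]
which implies (ii).

Each edge at $v$ contributes at most $y_v$ to $w(U)$, and this proves (iii). For (iv), carry out the deletions for as long as the current weight is at least $k+1$, and apply (iii) at each step. The last assertion follows from (ii).
\end{proof}

Consider the largest subgraph of $G[A]$ with minimum degree at least $k$, which may be empty. We call the vertex sets of its components the \emph{cores}. The set $N[u^*]$ $k$-reduces to the union of $\{u^*\}$ and the cores. Since $G[A]$ has no path on $\ell-1$ vertices, Proposition~\ref{prop:cycles}(i) shows that every core has at most $\ell-2\le2k$ vertices. A core is \emph{heavy} if its weight exceeds $(1+\gamma)k$.

We first show that a heavy core determines the whole graph.

\begin{lemma}[Heavy core]\label{lem:heavy}
If there is a heavy core, then $G=L_{\ell,m}$.
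\end{lemma}

\begin{proof}
Let $H$ be a heavy core and put $Y=y(H)$. By Lemma~\ref{lem:excess}(i), every core $H'$ has $c(H')\ge-y(H')$. So the cores other than $H$ have total cost at least $-\lambda$. By \eqref{eq:defect}, \eqref{eq:additive} and Lemma~\ref{lem:excess}(ii),(iii),
\begin{equation}\label{eq:betaheavy}
\beta\le\frac k4+\frac12\Big(Y-k+\frac12\Big)^2+\lambda\le\frac12(Y-k)^2+2\lambda .
\end{equation}

Starting from $H\cup\{u^*\}$, add vertices one at a time for as long as some vertex has at least $k+1$ neighbors in the current set. The minimum degree remains at least $k+1\ge\ell/2$, so by Proposition~\ref{prop:cycles}(ii) the set never reaches $\ell$ vertices. Let $W$ be the final set, so that $d_W(z)\le k$ for every $z\notin W$. Put
\[
j=\ell-1-|W|,\qquad \tau=\lambda-(\ell-2),\qquad Z=y(V\setminus W).
\]
Then $0\le j\le k-1$ and $\tau\ge0$. For $v\in W$ let $\bar d(v)=|W|-1-d_W(v)$. Summing the eigenequations over $W$ and applying Lemma~\ref{lem:insert}, we obtain, for some $0\le t\le j$,
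\begin{equation}\label{eq:flow}
(j+\tau)\,y(W)+\sum_{v\in W}\bar d(v)y_v=\sum_{z\notin W}d_W(z)y_z\le(j+1-t)Z+tk .
\end{equation}

\emph{Step 1: $j+\tau=O(1)$.} Every $z\in B\setminus W$ has at most $k$ neighbors in $H$, so $M_z\ge Y-k>\gamma k$. Also $y(A\setminus W)\le\lambda-Y$. By \eqref{eq:missing} and \eqref{eq:betaheavy},
\[
Z\le\lambda-Y+\frac{2\beta}{Y-k}\le\lambda-k+O(\lambda/k)\le k+\tau+O(1+\tau/k).
\]
Since $j+1\le k$, the right side of \eqref{eq:flow} is at most $(k+O(1))(j+\tau+1)$. The left side is at least $(1+\gamma)k(j+\tau)$. Hence $j+\tau=O(1)$, and both sides of \eqref{eq:flow} are $O(k)$.

\emph{Step 2: $j=0$.} We now know that $\lambda$ and $|W|$ are $2k+O(1)$. A vertex $v\in W$ is adjacent to all but at most $k$ vertices of $W$, so $\lambda y_v\ge y(W)-k>\gamma k$. Thus
\begin{equation}\label{eq:Wweights}
y_v\ge\gamma/3\qquad(v\in W).
\end{equation}
By \eqref{eq:flow}, the number $\mu$ of nonadjacent pairs in $W$ is therefore $O(k)$. From $\D\le k/4$ we get $m\le\frac52k^2+O(k)$, and so
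\[
p:=m-e(W)\le\tfrac12k^2+O(k).
\]
Summing the eigenequations over $V\setminus W$ gives $\lambda Z\le p+w(V\setminus W)$. The trivial bound $w(V\setminus W)\le p$ yields $Z\le k/2+O(1)$. The bound $w(V\setminus W)\le Z^2/2$ then yields
\[
Z\le\tfrac5{16}k+O(1)\le k/3,\qquad y(W)\ge\lambda+1-Z\ge5k/3 .
\]
Now \eqref{eq:flow} implies $5jk/3\le k/3+jk$, which forces $j=0$.

\emph{Step 3: comparison with $L_{\ell,m}$.} By Lemma~\ref{lem:insert}, every $z\notin W$ has at most one neighbor in $W$. Hence $b_z:=y(N(z)\cap W)\le1$ and $y_z\le(1+Z)/\lambda\le1/4$. The eigenequations, used first on $W$ and then outside $W$, give
\begin{align*}
-\lambda Q_{G[W]}(y|_W)=\lambda\sum_{z\notin W}b_zy_z
&=\sum_{z\notin W}b_z^2+\sum_{zz'\in E(G-W)}(b_zy_{z'}+b_{z'}y_z)\\
&\le p-\tfrac12e(V\setminus W).
\end{align*}
Since $m\ge\binom{\ell-1}2$, we have $p\ge\mu$. Form a copy $L$ of $L_{\ell,m}$ by completing $W$ to a clique and attaching $p-\mu$ pendant vertices to $u^*$. Let $x$ equal $y$ on $W$ and $1/\lambda$ on the pendant vertices. Each pendant vertex contributes $1/\lambda$ to $Q_L(x)$, so \eqref{eq:Wweights} gives
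\[
\lambda Q_L(x)\ge\mu\Big(\frac{2\gamma^2\lambda}9-1\Big)+\frac12e(V\setminus W).
\]
The coefficient of $\mu$ is positive because $k$ is large. By extremality and Lemma~\ref{lem:compare}(i), we have $\mu=e(V\setminus W)=0$, and $x$ is an eigenvector of $L$ for $\lambda$. Comparing the eigenequations of $G$ and $L$ at a vertex of $W\setminus\{u^*\}$ shows that this vertex has no neighbor outside $W$. Hence $G=L_{\ell,m}$.
\end{proof}

When no core is heavy, the excess is small, and the weight of $A$ cannot concentrate on a dense set of about $2k$ vertices.

\begin{lemma}[Light cores]\label{lem:light}
Suppose that no core is heavy.
\begin{enumerate}
\item Every $U\subseteq N[u^*]$ with $y(U)\ge k$ has $\xi(U)\le\gamma k^2$. Consequently $\beta\le2\gamma k^2$.
\item There is no $T\subseteq A$ with $|T|\le2k+1$, $y(A\setminus T)\le7\gamma k$ and $e(T)\ge1.49k^2$.
\end{enumerate}
\end{lemma}

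\begin{proof}
(i) The set $U$ $k$-reduces to a set $X$ that is empty or induces minimum degree at least $k+1$. By Lemma~\ref{lem:excess}(iv), it is enough to bound $\xi(X)$ when $y(X)\ge k+1$. The set $X\setminus\{u^*\}$ lies in the union of the cores, each of which has weight at most $(1+\gamma)k$. The edges at $u^*$ contribute at most $y(X)$ to $w(X)$. Lemma~\ref{lem:excess}(i), applied within each core, now gives $w(X)\le y(X)\big(1+(1+\gamma)k/2\big)$. Therefore
\[
\xi(X)\le\binom{k+1}2-(k+1)\Big(\frac{(1-\gamma)k}2-1\Big)\le\gamma k^2 .
\]
The bound on $\beta$ follows from \eqref{eq:defect}.

(ii) Suppose that $T$ is such a set. Then $y(T)\ge2k-1-7\gamma k\ge1.99k$, and $|T|-y(T)\le7\gamma k+2$. Part (i) gives $w(T)\le1.51k^2$, and so
\[
e(T)=w(T)+\sum_{v\in T}d_T(v)(1-y_v)\le1.53k^2 .
\]
The eigenequations on $T$ give
\[
\sum_{v\in V}d_T(v)y_v=\lambda y(T)\ge3.97k^2 .
\]
The vertices of $T$ contribute $e(T)+w(T)\le3.04k^2$ to this sum. Those of $N[u^*]\setminus T$ contribute at most $(2k+1)(1+7\gamma k)\le0.02k^2$. A vertex $z\in B$ with $d_T(z)<1.9k$ has $M_z\ge0.09k$. By \eqref{eq:missing}, these vertices have total weight at most $0.045k$, so they contribute at most $0.09k^2$.

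Thus the vertices $z\in B$ with $d_T(z)\ge1.9k$ contribute at least $0.82k^2$. Each contributes at most $2k+1$, so we can choose $\lceil0.4k\rceil$ of them. Together with $T$ they span a graph whose order $n$ satisfies $2.39k\le n\le2.4k+2$ and whose size is at least $2.25k^2$. On the other hand,
\[
\binom{\ell-1}2+\binom{n-\ell+2}2\le2.08k^2+O(k).
\]
Proposition~\ref{prop:cycles}(iii) gives a copy of $C_\ell$, a contradiction.
\end{proof}

The next lemma improves the bound on $\beta$ from quadratic to linear in $k$. Here we need \eqref{eq:defect} for sets larger than $N[u^*]$.

\begin{lemma}[Degree reduction]\label{lem:reduce}
If no core is heavy, then $V$ $k$-reduces to a set of at most $\ell-k$ vertices.
\end{lemma}

\begin{proof}
Let $U$ be either $N[u^*]$, or $N[u^*]\cup\{z\}$ for a vertex $z\in B$ with $d_A(z)\ge2$. We treat both choices together.

The graph $G[U]$ has no cycle of length at least $\ell$. Indeed, such a cycle would have length at least $\ell+1$, so it would contain a path $v_1\cdots v_\ell$ avoiding $u^*$. One of the pairs $\{v_1,v_{\ell-1}\}$ and $\{v_2,v_\ell\}$ lies in $A$. The corresponding subpath would form a $C_\ell$ with $u^*$.

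A \emph{piece} is a set $D\cup\{u^*\}$, where $D$ is the vertex set of a component of $G[U]-u^*$; its cost is $c(D)$. Every piece induces an edge or a $2$-connected graph, because $u^*$ is adjacent to all of $A$ and $d_A(z)\ge2$. Call a piece \emph{large} if its weight is at least $k$, and \emph{small} otherwise. By Lemma~\ref{lem:excess}(i), a small piece satisfies
\begin{equation}\label{eq:small}
c(D)\ge\tfrac k3\,y(D).
\end{equation}

\emph{Step 1: there is exactly one large piece.} Let $U_1$ be any large piece. By Proposition~\ref{prop:cycles}(iv), it $a$-reduces to a set $X$ with $|X|\le\ell-a$, where $1\le a\le k$. Let $X'$ be given by Lemma~\ref{lem:excess}(iv). We claim that
\begin{equation}\label{eq:Xprime}
\xi(U_1)\le\xi(X')\le2\gamma k^2 .
\end{equation}
This is clear in the first alternative of that lemma. In the second, $y(X)\ge k+1$, and removing $z$ from $X$, if it is present, lowers the excess by at most $k$. So Lemma~\ref{lem:light}(i) gives \eqref{eq:Xprime}.

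Thus a large piece has cost at least $\binom k2-2\gamma k^2$. By \eqref{eq:additive} and Lemma~\ref{lem:defect}, the total cost of the pieces is
\[
\binom k2-\xi(U)\le\frac{k(2k-1)}4 .
\]
Hence at most one piece is large. If none were large, \eqref{eq:small} would give total cost at least $k\lambda/3\ge k(2k-1)/3$, which is impossible.

Let $U_1$ now be the unique large piece, with $a$, $X$ and $X'$ as above. Put $R=U\setminus U_1$ and $g=k-a$. Then $c(R)\ge\frac k3y(R)$, and
\begin{equation}\label{eq:onepiece}
-\frac k4\le\xi(U)=\xi(U_1)-c(R)\le\xi(X')-g\,y(U_1\setminus X')-c(R).
\end{equation}

\emph{Step 2: $g=0$.} Put $\Delta=y(U\setminus X')$. From \eqref{eq:onepiece},
\begin{equation}\label{eq:Delta}
\min\{g,k/3\}\,\Delta\le\xi(X')+k/4 .
\end{equation}
We have $k\le y(X')\le\ell-a\le k+g+2$ and $y(U)\ge\lambda+1\ge\ell-1$. Hence $\Delta\ge k-g-1$, and Lemma~\ref{lem:excess}(ii) gives
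\begin{equation}\label{eq:gexcess}
\xi(X')\le\tfrac12\big(g+\tfrac32\big)^2 .
\end{equation}
If $1\le g\le k/3$, the left side of \eqref{eq:Delta} is at least $g(2k/3-1)$, while the right side is at most $g(5k/12+3)$. This is a contradiction.

If $g>k/3$, then \eqref{eq:Xprime} and \eqref{eq:Delta} give $\Delta\le7\gamma k$. So $y(X')\ge(2-7\gamma)k$, and in particular $X'=X$. By \eqref{eq:onepiece} we have $\xi(X)\ge-k/4$, whence
\[
e(X)\ge w(X)\ge\big(\tfrac32-7\gamma\big)k^2-O(k).
\]
The set $T=X\cap A$ omits at most two vertices of $X$, so $e(T)\ge1.49k^2$. Also $|T|\le2k+1$ and $y(A\setminus T)\le\Delta$. This contradicts Lemma~\ref{lem:light}(ii). Therefore $g=0$.

\emph{Step 3: the remaining vertices have small degree.} By \eqref{eq:defect}, \eqref{eq:onepiece} and \eqref{eq:gexcess}, every choice of $U$ satisfies
\begin{equation}\label{eq:linear}
(\lambda-k)\,y(U\cap B)+\beta(U)+c(R)\le\frac k4+\frac98\le0.3k .
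\end{equation}
The choice $U=N[u^*]$ gives $\beta\le0.3k$. Let $z\in B$. If $d_A(z)\le1$, then $z$ has degree at most $1+\beta\le k$. If $d_A(z)\ge2$, the choice $U=N[u^*]\cup\{z\}$ gives $y_z\le1/3$. Every edge at $z$ then contributes at least $2/3$ to $\beta$, and again $z$ has degree at most $k$. Hence $V$ $k$-reduces to $N[u^*]$.

Finally take $U=N[u^*]$. By \eqref{eq:linear} we have $y(R)\le0.9$, so $w(R)\le0$. Since
\[
c(R)=(k-1)y(R)-w(R)\le0.3k,
\]
we get first $y(R)\le1/3$ and then $\frac23e(R)\le-w(R)\le0.3k$. So every vertex of $R$ has at most $k$ neighbors in $U$, and $U$ $k$-reduces to $U_1$. As $a=k$, the set $U_1$ $k$-reduces to $X$, which has at most $\ell-k$ vertices.
\end{proof}

It remains to identify the extremal graphs that admit such a reduction.

\begin{lemma}[Twin classes]\label{lem:twins}
If $V$ $k$-reduces to a set of at most $\ell-k$ vertices, then $G=S_{k,m}$, or $\ell$ is even and $G=S^+_{k,m}$.
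\end{lemma}

\begin{proof}
List the vertices as $v_1=u^*,v_2,\dots,v_n$ in order of nonincreasing weight. Write $y_i=y_{v_i}$ and $K=\{v_1,\dots,v_k\}$. Let $\Gamma$ be the graph on $V$ whose edges are all pairs meeting $K$, together with $v_{k+1}v_{k+2}$ if $\ell$ is even. Every cycle of $\Gamma$ is shorter than $\ell$.

\emph{Step 1: $G\subseteq\Gamma$.} By hypothesis, every subgraph of $G$ with more than $\ell-k$ vertices has a vertex of degree at most $k$. So any $i\ge\ell-k$ vertices span at most $\binom{\ell-k}2+k(i-\ell+k)$ edges of $G$. It follows that every initial segment $\{v_1,\dots,v_i\}$ spans at least as many edges in $\Gamma$ as in $G$.

Order each of $E(G)\setminus E(\Gamma)$ and $E(\Gamma)\setminus E(G)$ by the larger index of an edge. Replace every edge of the first list by the edge in the same position of the second. By the preceding count this is possible, and it does not increase the larger index. It does not increase the smaller index either, since that is at least $k+1$ in the first list and at most $k+1$ in the second.

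We obtain a graph $F\subseteq\Gamma$ with $m$ edges and $Q_F(y)\ge0$. By Lemma~\ref{lem:compare}(i), $y$ is an eigenvector of $F$ for $\lambda$. Hence the added edges and the removed edges cover the same vertices. No removed edge meets $K$, so the only edge that could have been added is $v_{k+1}v_{k+2}$. In that case the single removed edge would have the same ends, which is absurd. So nothing was replaced, and $G\subseteq\Gamma$.

\emph{Step 2: the neighborhood types.} Lemma~\ref{lem:compare}(ii), applied inside $\Gamma$, shows that
\[
v_iv_j\in E(G),\quad i'<i,\quad i'\ne j\quad\Longrightarrow\quad v_{i'}v_j\in E(G).
\]
In particular $u^*$ is adjacent to every other vertex, so $y(V)=\lambda+1$. Let $P$ be the set of vertices outside $K$ with degree less than $k$. A vertex of $P$ with degree $i$ has neighborhood $\{v_1,\dots,v_i\}$. Every vertex outside $K\cup P$ is adjacent to all of $K$.

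Apply Lemma~\ref{lem:excess}(iv) with $U=V$, $X=V\setminus P$ and $a=k-1$. The first alternative would give $\xi(V)\le1/8-(\lambda-k)<-k/4$, contrary to Lemma~\ref{lem:defect}. Hence $y(V\setminus P)\ge k+1$ and $y(P)\le\xi(V\setminus P)+k/4$. The set $V\setminus P$ $k$-reduces to at most $k+2$ vertices, so $\xi(V\setminus P)\le9/8$ by Lemma~\ref{lem:excess}(ii),(iv). Thus $y(P)\le0.3k$.

Since $y(V\setminus P)\ge k+1$, some vertex lies outside $K\cup P$, and the displayed implication shows that $K$ is a clique. Consequently $N[v_k]=V\setminus P$, and the eigenequation at $v_k$ gives
\begin{equation}\label{eq:yk}
1-y_k=\frac{y(P)}{\lambda+1}\le0.15 .
\end{equation}

\emph{Step 3: $|P|\le1$.} Put $s_i=y_1+\dots+y_i$ and $s_0=0$. A vertex with neighborhood $\{v_1,\dots,v_i\}$ and coordinate $s_i/\lambda$ contributes $s_i^2/\lambda$ to the form $Q$.

Suppose that $|P|\ge2$. Choose $z\in P$ of least degree $d$, and put $t=\min\{d,|P|-1\}$. Delete the edges from $z$ to its last $t$ neighbors, and join each of $t$ other vertices of $P$ to its first non-neighbor in $K$. This gives a graph $F\subseteq\Gamma$ with $m$ edges. Let $x$ agree with $y$, except that each altered vertex of $P$ with new degree $i$ receives the coordinate $s_i/\lambda$. Since $Q_G(y)=0$,
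\[
\lambda Q_F(x)\ge t\,(2y_ks_d+y_k^2)-(s_d^2-s_{d-t}^2).
\]

If $t=d$, the right side is positive, because $s_d\le d$ and $y_k\ge0.85$. Otherwise $|P|=t+1$, and so $y(P)\le(t+1)k/\lambda$. Using $ty_k\le s_d-s_{d-t}\le t$ and \eqref{eq:yk}, we obtain
\[
\lambda Q_F(x)\ge t\big((t+1)y_k^2-2s_d(1-y_k)\big)
\ge t(t+1)\Big(0.72-\frac{2k^2}{\lambda(\lambda+1)}\Big)>0 .
\]
Both cases contradict extremality. Hence $|P|\le1$. The graph $G$ is then $S^+_{k,m}$ if it contains $v_{k+1}v_{k+2}$, and $S_{k,m}$ otherwise.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k_0$ be an absolute constant such that Section~3 applies to all $k\ge k_0$. For such $k$ and every $m\ge\binom{\ell-1}2$, the conclusion follows from Lemma~\ref{lem:heavy} if there is a heavy core, and from Lemmas~\ref{lem:reduce} and~\ref{lem:twins} if there is none.

Only finitely many lengths $\ell\ge5$ have $k<k_0$. For each of them, the theorem of Li, Liu and Zhang \cite{LLZ} quoted in Section~1.2 gives a size beyond which $S_{k,m}$ is the unique extremal graph. Let $M_0$ be the largest of these sizes.
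\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
(i) By \eqref{eq:splitdefect}, $\D(S_{k,m})\ge0$, with equality exactly when $S_{k,m}=K_k\vee tK_1$. In view of Theorem~\ref{thm:main}, we must show that the other candidates have positive defect for $m\ge m_\ell$, and that one of them has negative defect for $m=m_\ell-1$.

Let $\ell=2k+1$. Then \eqref{eq:Ldefect} becomes
\[
\D(L_{\ell,m})=(k-1)\Big(\theta+\frac{7k-6}2-\frac{4k-2}\theta\Big).
\]
This increases with $\theta$ and vanishes at $\theta_0=\frac14\big(6-7k+\sqrt{49k^2-20k+4}\big)$. The right side of \eqref{eq:Lsize} also increases with $\theta$, and its value at $\theta_0$ is
\[
m^*=\frac{k(5k-1-\theta_0)}2=\frac k8\Big(27k-10-\sqrt{49k^2-20k+4}\Big).
\]
So $\D(L_{\ell,m})$ has the sign of $m-m^*$. The radicand lies strictly between $(7k-2)^2$ and $(7k-1)^2$, so $m^*$ is not an integer. This settles the odd case.

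Let $\ell=2k+2$, and note that $g_k(m_\ell)=2k+1$. If $m\ge m_\ell$, a candidate with $\lambda<2k+1$ has positive defect. If $\lambda\ge2k+1$, then Lemma~\ref{lem:target} gives $\D>0$ for $L_{\ell,m}$ and $\D\ge0$ for $S^+_{k,m}$. Equality for the latter would require $\lambda=2k+1$, hence $m=m_\ell$, and also $k\mid m-1-\binom k2$. This is impossible, since $m_\ell-1-\binom k2=2k^2+5k+1$.

For $m=m_\ell-1$, the left inequality in \eqref{eq:splitdefect} is an equality for $S^+_{k,m}$. Its defect is therefore negative if $\lambda<2k+1$. It is also negative if $\lambda\ge2k+1$, because $g_k(m)<2k+1$.

(ii) If $L_{\ell,m}$ is extremal, its defect is at most $k/4$. Lemma~\ref{lem:target}(ii) then gives $\lambda<\ell-1$, and hence $m\le\frac52k^2+O(k)$. Together with (i), this proves the claim for odd $\ell$.

For even $\ell$, let $m\ge k^4$ and write $m-\binom k2=kt+r$ with $1\le r\le k$. In Lemma~\ref{lem:target}(i), the graphs $S_{k,m}$ and $S^+_{k,m}$ have parameters $(t,r,0)$ and $(t,r-1,1)$. Put $\lambda=\lambda(S_{k,m})=\sqrt m+O(k)$. By the monotonicity of the two sides of \eqref{eq:split}, the difference $\lambda(S^+_{k,m})-\lambda$ has the sign of
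\[
\frac{2k^2}{\lambda-1}-k\big(h_r(\lambda)-h_{r-1}(\lambda)\big)=\frac{2k^2}{\sqrt m}-(2r-1)+O(1/k).
\]
For a suitable absolute constant $C$, this is negative for every $r$ when $m\ge4k^4+Ck^3$. It is positive for $r=1$ when $m\le4k^4-Ck^3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:path}]
Let $G$ have $m$ edges and no path on $\ell+1$ vertices, and take a component of largest spectral radius. If it contains $C_\ell$, it has exactly $\ell$ vertices, and $\lambda(G)\le\ell-1$. Otherwise attach pendant edges to it until it has $m$ edges, and apply Theorem~\ref{thm:main}. This proves the upper bound, because $L_{\ell,m}$ can be extremal only when its spectral radius is below $\ell-1$.

The listed values are attained by the disjoint union of $K_\ell$ and a matching, by $S_{k,m}$, and, for even $\ell$, by $S^+_{k,m}$. None of these graphs has a path on $\ell+1$ vertices.
\end{proof}

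\section{Conclusion}

Apart from finitely many pairs $(\ell,m)$, the $C_\ell$-free graphs with $m$ edges and maximum spectral radius are now known. A clique with pendant edges gives way to a split-type graph at about $\frac52k^2$ edges. For even cycles, one edge inside the independent set remains profitable in some residue classes up to about $4k^4$ edges.

The proof shows that a defect identity is useful even when the core is unbounded. Its quadratic error is small enough to bound the weight outside a heavy core. When no core is heavy, adding one outside vertex at a time lets theorems on circumference be applied to a single forbidden length.

We close with two questions.

\begin{problem}[Small sizes]
Does Theorem~\ref{thm:main} hold without the constant $M_0$, that is, for all $\ell\ge5$ and all $m\ge\binom{\ell-1}2$?
\end{problem}

\begin{problem}[Trees]
Let $G$ have $m\ge\binom{2k+1}2$ edges and satisfy $\lambda(G)>\max\{2k,g_k(m)\}$. Must $G$ contain every tree on $2k+2$ vertices?
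\end{problem}

For $m\ge M_0$, Corollary~\ref{cor:path} answers the second question for the path. Other trees would require a substitute for Kopylov's theorem.

\begin{thebibliography}{99}

\bibitem{BH} R. A. Brualdi and A. J. Hoffman, On the spectral radius of $(0,1)$-matrices, \emph{Linear Algebra Appl.} 65 (1985), 133--146.

\bibitem{CDT} S. Cioab\u a, D. N. Desai and M. Tait, The spectral even cycle problem, \emph{Combin. Theory} 4 (2024).

\bibitem{DY} J. Das and Yamini V, A sharp fixed-size spectral bound for $kK_3$-free graphs, arXiv preprint, August 2026.

\bibitem{Dirac} G. A. Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} (3) 2 (1952), 69--81.

\bibitem{EG} P. Erd\H os and T. Gallai, On maximal paths and circuits of graphs, \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.

\bibitem{FZZ} L. Fang, M. Zhai and Y. Zhang, The Brualdi--Hoffman--Tur\'an problem for odd wheels: Resolving a conjecture of Yu, Li and Peng, arXiv:2608.16127.

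\bibitem{FKL} Z. F\"uredi, A. Kostochka and R. Luo, Avoiding long Berge cycles, \emph{J. Combin. Theory Ser. B} 137 (2019), 55--64.

\bibitem{GLY} J. Gao, S. Li and Y. Yu, The edge spectral extremal problem for $kK_3$ in nonzero residue classes, arXiv:2610.07022.

\bibitem{Kopylov} G. N. Kopylov, On maximal paths and cycles in a graph, \emph{Soviet Math. Dokl.} 18 (1977), 593--596.

\bibitem{KLSWZ} P. Kuang, F. Liu, S. Sun, Y. Wang and J. Zeng, Tight bound for Nikiforov's spectral even-cycle conjecture, arXiv:2606.06987.

\bibitem{LZS} X. Li, M. Zhai and J. Shu, A Brualdi--Hoffman--Tur\'an problem on cycles, \emph{European J. Combin.} 120 (2024), 103966.

\bibitem{LLZ} Y. Li, H. Liu and S. Zhang, Edge-spectral Tur\'an theorems for color-critical graphs with applications, \emph{SIAM J. Discrete Math.}, to appear; arXiv:2511.15431.

\bibitem{LiuNing} L. Liu and B. Ning, Unsolved problems in spectral graph theory, \emph{Oper. Res. Trans.} 27 (2023), 33--60.

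\bibitem{NikOdd} V. Nikiforov, A spectral condition for odd cycles in graphs, \emph{Linear Algebra Appl.} 428 (2008), 1492--1498.

\bibitem{NikC4} V. Nikiforov, The maximum spectral radius of $C_4$-free graphs of given order and size, \emph{Linear Algebra Appl.} 430 (2009), 2898--2905.

\bibitem{Nosal} E. Nosal, \emph{Eigenvalues of graphs}, Master's thesis, University of Calgary, 1970.

\bibitem{Posa} L. P\'osa, On the circuits of finite graphs, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 8 (1963), 355--361.

\bibitem{Rowlinson} P. Rowlinson, On the maximal index of graphs with a prescribed number of edges, \emph{Linear Algebra Appl.} 110 (1988), 43--53.

\bibitem{Woodall} D. R. Woodall, Sufficient conditions for circuits in graphs, \emph{Proc. London Math. Soc.} (3) 24 (1972), 739--755.

\bibitem{WXH} B. Wu, E. Xiao and Y. Hong, The spectral radius of trees on $k$ pendant vertices, \emph{Linear Algebra Appl.} 395 (2005), 343--349.

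\bibitem{ZLS} M. Zhai, H. Lin and J. Shu, Spectral extrema of graphs with fixed size: cycles and complete bipartite graphs, \emph{European J. Combin.} 95 (2021), 103322.

\end{thebibliography}

\end{document}
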